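\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\begin{document}

\title{Continuation study of non-circular self-similar focusing in the two-dimensional porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The circular focusing solution of $u_t=\Delta(u^m)$ in the plane is unstable to
perturbations of wave number $k\ge3$ for $1<m<m_k$. Computations indicate that
a non-circular self-similar solution exists throughout this interval, but the
known existence proofs apply only near $m_k$. We prove existence on the whole
interval for all but finitely many $k$. More precisely, there is an $m_0>1$,
independent of $k$, below which every unstable wave number $k\geq3$ carries such a
solution. We also find the limiting form of the solutions and of their similarity
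exponents when $(m-1)k^2$ tends to a number in $(0,4)$. For $m$ near $1$ there are
at least $(2-o(1))(m-1)^{-1/2}$ different self-similar ways to close a hole.
\end{abstract}

\section{Introduction}

The subject of this paper is the porous medium equation $u_t=\Delta(u^m)$, $m>1$,
in the plane. It models gas flow in porous media and thin viscous currents
\cite{V} and, with a growth term, the closing of wounds in cell layers \cite{McC}.
We write $n=m-1$ and work with the pressure $v=\frac mn u^{n}$, which solves
\begin{equation}
v_t=n\,v\Delta v+|\nabla v|^2. \label{pme}
\end{equation}

In the \emph{focusing problem} the gas surrounds a hole, which it fills in
finite time. If the hole closes at the origin at $t=0$, the natural local models are
\begin{equation}
v(x,t)=(-t)^{2\delta-1}V(y),\qquad y=x/(-t)^{\delta}=r(\cos\theta,\sin\theta).
\label{ss}
\end{equation}
Put $\alpha=2-1/\delta$. We call (\ref{ss}) a \emph{focusing solution} if it is a
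weak solution for $t<0$, the profile $V\ge0$ is locally Lipschitz and vanishes near
the origin, and $r^{-\alpha}V$ has a finite positive limit along every ray. The
last condition keeps the pressure finite at $t=0$.

Aronson and Graveleau \cite{AG} showed that radial focusing solutions exist for
exactly one exponent $\delta=\beta(m)\in(\frac12,1)$, and are unique up to scaling.
They describe the closing of circular holes \cite{AA95}. Let $\lambda_k(m)$ be the
leading growth rate of their perturbations of wave number $k$ (see Appendix 2),
and let $(1,m_k)$ be the largest interval of this form on which $\lambda_k>0$.
Angenent and Aronson \cite{AA01} proved that for large $k$ the rate $\lambda_k$
changes sign at values of $m$ tending to $1$, so that $m_k\to1$, and that non-radial
focusing solutions bifurcate there. Aronson, van den Berg and Hulshof \cite{ABH}
obtained simple bifurcations for every $k\geq3$, at values $m_3>m_4>\dots\to1$.
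The wave number $2$ is always unstable, and leads in computations to elongated holes
that are not self-similar \cite{ABH,AABL}.

These existence results are local. The global picture comes from the
renormalization computations of Betel\'u, Aronson and Angenent \cite{BAA}.
They found, for $k=3,\dots,6$ and $m$ ranging over $(1,m_k)$, that a hole with
$k$-fold symmetry approaches a self-similar rounded polygon, with an exponent
between $\beta$ and $1$. We know of no proof that these solutions exist on the
whole of $(1,m_k)$ for any $k$. Here we give one for all large $k$.

\begin{theorem}
There are constants $m_0>1$ and $C$ with the following property. If $k\ge3$ is an
integer, $1<m\le m_0$ and $\lambda_k(m)>0$, then (\ref{pme}) has a focusing solution
such that
\begin{enumerate}
\item[(a)] $V$ is even and $2\pi/k$-periodic in $\theta$, and $V_\theta<0$ wherever
$V>0$ and $0<\theta<\pi/k$;
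\item[(b)] the hole is $\{r\le R(\theta)\}$, where $R$ is not constant, and on
$[0,\pi/k]$ the function $R$ is nondecreasing and $R\cos\theta$ is nonincreasing;
\item[(c)] $|\delta-1|\le Cn\log(1/n)$.
\end{enumerate}
In particular, for all sufficiently large $k$ such a solution exists for
\emph{every} $m\in(1,m_k)$.
\end{theorem}

By (b), the interface lies between a circle and the regular $k$-gon circumscribed
about it. Our second result gives the limiting form, for large $k$, of the
exponent curves plotted in \cite{BAA}. For $0<\nu<4$ the equation
\begin{equation}
U''+U\log U=0 \label{log}
\end{equation}
has a unique positive even solution $U_\nu$ with minimal period $4\pi/\sqrt\nu$
and a maximum at $0$. With integrals over a period, put
\[
\Lambda(\nu)=1-4\int (U_\nu')^2\Big/\int U_\nu^2,
\qquad\text{and let}\qquad \ep=\sqrt{n/(4m)}.
\]

\begin{theorem}
Let $0<\nu<4$. For $m$ close to $1$, we have $\lambda_k(m)>0$ for all $k\ge3$ with
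$nk^2\le\nu$. Let $m\to1$ with $nk^2\to\nu$, and scale the solutions constructed in
Theorem 1 so that $V/r^2$ is largest at $r=1$. Then
\[
4m\frac{V}{r^2}=1+n\Big(\frac12-\frac{\xi^2}4+\log U_\nu(\zeta)+o(1)\Big),
\qquad \log r=\ep\xi,\quad\theta=\ep\zeta,
\]
locally uniformly in $(\xi,\zeta)$, and
\[
\frac{1-\delta}{1-\beta}\longrightarrow\Lambda(\nu),\qquad 1-\beta\sim\frac n4 .
\]
The function $\Lambda$ is continuous, $0<\Lambda<1$, $\Lambda(0+)=0$ and
$\Lambda(4-)=1$.
\end{theorem}

Thus for each $m$ near $1$ there are at least $(2-o(1))n^{-1/2}$ focusing solutions
with different symmetry groups. As $m\to1$ their ratios $(1-\delta)/(1-\beta)$ become
dense in $[0,1]$. The statements about $\lambda_k$ and $\beta$ concern only the radial
solution, whose dependence on $m$ is the subject of \cite{ABH}. We derive them because
they come with no extra work.

Two limitations should be stated. The constant $m_0$ comes from a compactness
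argument, so for the finitely many $k$ that may have $m_k>m_0$ we cover only
$(1,m_0]$. And we prove neither uniqueness of the solutions nor the dynamical
convergence observed in \cite{BAA}.

\section{Periodic approximation and rescaling procedure}

Write $V=r^2W(s,\theta)$ with $s=\log r$. Derivatives of $V$ are taken in $y$, and
those of $W$ in $(s,\theta)$. Where $V>0$,
\begin{gather}
nV\Delta V+|\nabla V|^2-\delta\, y\cdot\nabla V+(2\delta-1)V=0,\label{V}\\
nW\Delta W+|\nabla W|^2+(4mW-\delta)W_s+W(4mW-1)=0.\label{W}
\end{gather}
The linearization of (\ref{W}) is
\[
\cL\chi=nW\Delta\chi+2\nabla W\cdot\nabla\chi+(4mW-\delta)\chi_s
+(n\Delta W+4mW_s+8mW-1)\chi .
\]
A focusing solution is a pulse on the cylinder: $W$ vanishes for very negative $s$
and decays as $s\to\infty$. Our procedure is the following.
\begin{enumerate}
\item Replace the pulse by a positive solution, periodic in $s$, whose minimum on the
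ray $\theta=0$ is a small number $\eta$. This removes the free boundary.
\item Treat $k$ as a real parameter, and continue from the circular solution to the
required value of $k$.
\item Let $\eta\to0$, and use the instability to show that the limit is not circular.
\end{enumerate}
Continuation with nodal properties goes back to Rabinowitz \cite{R}, and the passage
from long periodic waves to a pulse is familiar from water waves \cite{AT}. The
difficulty specific to our problem is that a second hump might grow along the way,
leaving no control of the period. Lemma 2 excludes this, uniformly in $k$.

From now on $n$ is small; in particular $n\le\frac12$ and $n^{3/4}\le\frac14$. Let
$k\ge3$ be real, and put $p=V_r/r=2W+W_s$ and $w(s)=W(s,0)$. A positive solution of
(\ref{W}) is \emph{admissible} if it is periodic in $s$, even and $2\pi/k$-periodic in
$\theta$, and
\begin{enumerate}
\item[(A1)] $W_\theta\le0$ for $0\le\theta\le\pi/k$;
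\item[(A2)] $V_{y_2}=r(p\sin\theta+W_\theta\cos\theta)\ge0$ for $0\le\theta\le\pi/k$;
\item[(A3)] over one period, $w$ is first nondecreasing and then nonincreasing, and
$\eta=\min w\le\frac18$;
\item[(A4)] $|\delta-1|\le n^{3/4}$.
\end{enumerate}
On the ray, (A1) and (A2) give
\begin{equation}
0\le -W_{\theta\theta}(s,0)\le p(s,0). \label{ray}
\end{equation}

We rescale by
\[
(s,\theta)=\ep(\xi,\zeta),\qquad 4mW=1+nh,\qquad \rho=(1+nh)^{1/n}\le e^h,\qquad
L=\frac{\pi}{k\ep}.
\]
Derivatives of $h$ are taken in $(\xi,\zeta)$. Equation (\ref{W}) takes the two
equivalent forms
\begin{gather}
(1+nh)(\Delta h+h)+|\nabla h|^2+\ep^{-1}(1+nh-\delta)h_\xi=0,\label{h}\\
\operatorname{div}(\rho\nabla h)+\rho h+\ep^{-1}(\rho^m/m-\delta\rho)_\xi=0.\label{div}
\end{gather}

\begin{lemma}
An admissible solution satisfies
\[
\eta/4\le W\le1/4,\quad |\nabla V|\le\delta r,\quad rV_r\ge\alpha V,\quad
|V_\theta|\le\sqrt3\,rV_r .
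\]
Moreover $0\le\max h\le1$ and $|\nabla h|\le C\sqrt{2-h}$, with $C$ absolute.
\end{lemma}

\begin{proof}
We use the argument of Aronson and B\'enilan \cite{AB}. The function
$D=\Delta V=\Delta W+4W_s+4W$ is periodic in $s$ and $\theta$. The Laplacian of
(\ref{V}) is
\[
nV\Delta_y D+(2m\nabla V-\delta y)\cdot\nabla_y D+nD^2+2|\nabla^2V|^2=D,
\]
so $D\ge0$ at its minimum. By (\ref{V}), $D\geq0$ means
$p^2+W_\theta^2\le\delta p-(2\delta-1)W$. This gives $|\nabla V|\le\delta r$ and
$rV_r\ge\alpha V$, and can be rewritten as
\begin{equation}
|\nabla W|^2\le W(1-4W)+(\delta-4W)W_s. \label{AB}
\end{equation}
At the maximum of $W$ we get $W\le\frac14$, that is $h\le1$, while (\ref{h}) gives
$h\ge0$ there. Now $\nabla W=\ep\nabla h$, $1-4W=4\ep^2(1-h)$, and
$|\delta-4W|\le n^{3/4}+\sqrt{1-4W}\le C\ep\sqrt{2-h}$. So (\ref{AB}) gives the bound on
$\nabla h$. Finally, (A1), (A2) and $\pi/k\le\pi/3$ give the bound on $V_\theta$, and also
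$V(r,\theta)\ge V(r\cos\theta,0)$ in the sector, whence $W\ge\eta/4$.
\end{proof}

We need two integral relations. Let $M\ge1$. By (A3), the set where $h(\xi,0)\le-M$
is, modulo the period, an interval at whose ends $h=-M$. Integrate (\ref{div}) over
it along the ray. The last term contributes nothing and $h_{\zeta\zeta}\le0$, so
\begin{equation}
\int_{\{h(\xi,0)\le-M\}}\rho(\xi,0)\,d\xi\le Ce^{-M}\sqrt{2+M}. \label{tail}
\end{equation}
Next, multiply (\ref{div}) by $\rho h_\xi=(\rho^m/m)_\xi$ and integrate over a period
cell. Only the last term survives, and we obtain
\begin{equation}
\frac{\delta-1}n=\iint h\,\rho^{2-n}h_\xi^2\Big/\iint\rho^{2-n}h_\xi^2. \label{delta}
\end{equation}
By Lemma 1 and (A1), wherever $h\le-1$ both integrands are bounded in absolute value by
\begin{equation}
Ce^{h/4}\rho(\xi,0). \label{dom}
\end{equation}

\begin{lemma}
There are $n_0>0$ and $C$ such that every admissible solution with $n\le n_0$,
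whatever $k$ and $\eta$, has the following properties.
\begin{enumerate}
\item[(i)] $w$ has exactly two critical points in a period, both nondegenerate.
\item[(ii)] The integral of $\rho(\xi,0)$ over a period is at most $C$.
\item[(iii)] $|\delta-1|\le Cn\log(1/n)<n^{3/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to show that any sequence of admissible solutions with $n\to0$ has a
subsequence satisfying (i)--(iii) with a fixed $C$.

On the ray, $\max h\ge0$ and $\min h\le(m/2-1)/n\to-\infty$. Place $\xi=0$ at a point
of the descending arc where $h=-1$. Since $\sqrt{2-h}$ is uniformly Lipschitz, $h$ is
locally bounded and the distance to the next minimum tends to infinity. By (A4) and
elliptic estimates, a subsequence converges in $C^2_{\rm loc}$ to a solution of
\begin{equation}
\Delta h+|\nabla h|^2+h=0\quad\text{in }\mathbf R^2,\qquad h\le1. \label{lim}
\end{equation}
We may assume that $L$ has a limit in $[0,\infty]$. For the limit solution put
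$H=h(\xi,0)$ and $J=-h_{\zeta\zeta}(\xi,0)$. Since $W_{\theta\theta}=h_{\zeta\zeta}$ and
$p=2W+\ep h_\xi\to\frac12$, (\ref{ray}) gives
\[
H''+(H')^2+H=J,\qquad 0\le J\le\tfrac12 .
\]
Either $J\equiv0$ or $J>0$ everywhere. Indeed, if $L\to0$ the limit does not depend on
$\zeta$. Otherwise $-h_\zeta$ is a nonnegative solution of a linear elliptic equation in a
strip adjacent to the ray and vanishes on the ray, so the strong maximum principle and
Hopf's lemma apply.

On $[0,\infty)$ the function $H$ is nonincreasing and at most $-1$, so
$(e^H)''=e^H(J-H)\ge e^H$. Hence $H'<0$ there and $H\to-\infty$. The function
$E=e^{2H}((H')^2+H-\frac12)$ therefore tends to $0$, by Lemma 1, and
\[
E'=2e^{2H}H'J,\qquad H''=J-\tfrac12-Ee^{-2H}.
\]
Let $(\xi_0,\infty)$ be the maximal interval on which $H'<0$. If $J\equiv0$, then
$E\equiv0$ and $H''=-\frac12$. If $J>0$, then $E\ge E(0)>0$ on $(\xi_0,0]$, so
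$H''\le-e^{-2}E(0)$ there. In both cases $\xi_0$ is finite, $H'(\xi_0)=0$ and
$H''(\xi_0)<0$.

So, far along the subsequence, $h(\cdot,0)$ has a nondegenerate local maximum near
$\xi_0$, and negative derivative from there to $\xi=0$. By (A3) this is its global
maximum. The same argument applies to the ascending arc, because (\ref{lim}) is
invariant under $\xi\to-\xi$. Thus $\{h(\xi,0)\ge-1\}$ has bounded length and contains
just one critical point. At a critical point on the ray with $h<0$, (\ref{h}) gives
$h_{\xi\xi}=-h-h_{\zeta\zeta}>0$, and by (A3) there is only one such point. This proves
(i), and with (\ref{tail}) also (ii).

By (\ref{delta}), $\delta-1\le n$. Since $h_\xi\le-c<0$ in a fixed neighborhood of the
origin, the denominator in (\ref{delta}) is at least $c\min(1,L)$. By (\ref{dom}) and (ii),
the region $h\le-M$ contributes at most $CLe^{-M/4}$ to the numerator. As
$L\le Cn^{-1/2}$, the choice $M=2\log(1/n)$ gives $(1-\delta)/n\le M+C$.
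\end{proof}

We put $m_0=1+n_0$ and assume $n\le n_0$ in what follows.

\begin{lemma}
Fix $n$ and an integer $k\ge3$. Take admissible solutions with $\eta\to0$, translated so
that $w$ is largest at $s=0$. A subsequence of the pairs $(V,\delta)$ converges to a
focusing solution, locally uniformly, and smoothly where the limit is positive. The
limit satisfies the inequalities for $V$ in Lemma 1. Its hole is $\{r\le R(\theta)\}$, with
$R$ nondecreasing and $R\cos\theta$ nonincreasing on $[0,\pi/k]$.
\end{lemma}

\begin{proof}
Constants may now depend on $n$. Lemma 1 gives the convergence, and the limit is a weak
solution away from the origin with $V(1,0)\ge1/(4m)$. By (\ref{ray}),
\begin{equation}
nww''\ge w'(\delta-4mw-w')+w(1-4mw). \label{w}
\end{equation}

Let $-S$ be the last minimum of $w$ before $s=0$. If $w\le1/(16m)$ and
$0\le w'\le\frac14$, then (\ref{w}) gives $w''\ge3/(4n)$. So $w$ climbs from $\eta$ to
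$1/(16m)$ on an interval of bounded length, and Lemma 2(ii) bounds the length of the
rest of the ascent. Thus $S\le C$. For $r\le e^{-S}$ we have
$V(r,\theta)\le V(e^{-S},0)\le\eta$, so the limit vanishes near the origin. The
description of the hole follows from $V_r\ge0$, (A1) and (A2).

Since $w'\ge-2w$, the length of the descending arc tends to infinity. In the limit, $w$
is therefore positive and nonincreasing on $[0,\infty)$, and it tends to $0$ by Lemma
2(ii). There $X=rV_r/V=2+w'/w$ lies in $[\alpha,2]$, and (\ref{w}) becomes
\[
nX'\ge\delta(X-\alpha)/w-mX^2\ge\delta(X-\alpha)/w-4m .
\]
If the right side were positive at some point, it would increase from there on and $X$
would exceed $2$. Hence $0\le X-\alpha\le4mw/\delta$. It follows that $w'/w\to-1/\delta$, so
$w$ decays exponentially and $X-\alpha$ is integrable. Thus $r^{-\alpha}V(r,0)$ is bounded.
On each ray $r^{-\alpha}V$ is nondecreasing, and in the sector
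$V(r\cos\theta,0)\le V(r,\theta)\le V(r,0)$. So its limit is finite and positive.
\end{proof}

\section{The circular case}

For solutions independent of $\theta$, (\ref{W}) reads
\begin{equation}
nWW''+(W')^2=cW'+g,\qquad c=\delta-4mW,\quad g=W(1-4mW). \label{ode}
\end{equation}
The parameter $\delta$ rotates this vector field, in the sense of Duff \cite{Duff}.
Concretely, let $W$ solve (\ref{ode}), and let $\omega>0$ satisfy
\begin{equation}
\omega'/\omega=(2W'+4mW-\delta)/(nW). \label{omega}
\end{equation}
A variation $z(s)$ of $W$ caused by a variation $\dot\delta$ solves $\cL z=\dot\delta W'$.
Since $\cL W'=0$,
\begin{equation}
\big(\omega(W'z'-W''z)\big)'=\dot\delta\,\omega (W')^2/(nW). \label{wr}
\end{equation}

\begin{lemma}
For $0<\eta\le\frac18$ there is exactly one $\delta$ for which the orbit of (\ref{ode})
through $(W,W')=(\eta,0)$ is closed. It lies in $(1/m,m)$.
\end{lemma}

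\begin{proof}
Follow the orbit forward ($+$) and backward ($-$) for as long as $W'\ne0$. Let
$A_\pm(W)=|W'|$ on the two arcs, and let $W_\pm$ be the terminal values of $W$. With primes
now denoting $d/dW$,
\begin{equation}
(W^{2/n}A_\pm^2)'=\tfrac2nW^{2/n-1}(g\pm cA_\pm). \label{A}
\end{equation}
This shows that $W_+<\infty$. For $\delta\in[1/m,m]$ the equilibrium $W_1=1/(4m)$ is a focus
or a center, because $(1-\delta)^2<n/m$. Hence $W_\pm>W_1$, finite terminal values are
nondegenerate maxima, and $W_+-W_-$ is continuous in $\delta$ with values in
$[-\infty,\infty)$. On a closed orbit $W_+=W_->W_1$, whatever $\delta$.

Put $F=W^{1/n}(A_++A_-)$. Subtracting the two equations (\ref{A}), we see that $W_+-W_-$ has
the sign of
\[
I=\int_\eta^{\min W_\pm}c\,W^{1/n-1}F\,dW .
\]
Also $nF'=W^{1/n-1}g\,(1/A_++1/A_-)$, so $F$ increases on $(\eta,W_1)$.

If $\delta\le1/m$, then $\int_0^{W_1}cW^{1/n-1}dW\le0$. Since $c$ is decreasing, $F$ is
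increasing up to $W_1$, and $c<0$ beyond $W_1$, we get $I<0$. If $\delta\ge m$, then $c>0$ for
$W<\frac14$. Since $\int_\eta^{1/4}W^{2/n-1}g\,dW<0$, (\ref{A}) gives $W_-<\frac14$, and so
$I>0$. Hence a closed orbit exists, and only for $\delta\in(1/m,m)$.

Finally, integrate (\ref{wr}) with $z(0)=z'(0)=0$ up to the two maxima. This gives
$\partial_\delta W_+>0>\partial_\delta W_-$ whenever these values are finite, which proves
uniqueness.
\end{proof}

Call this periodic solution $Y_\eta$. It is admissible for every $k$. By Lemma 3 and the
uniqueness result of \cite{AG}, its limit as $\eta\to0$ is a Graveleau solution.

Let $\mu_\eta$ be the principal eigenvalue of $\cL z=\mu\,nY_\eta z$ on functions of $s$ with the
period of $Y_\eta$. By the Krein--Rutman theorem it is real and simple, it has positive direct and
adjoint eigenfunctions, and it is the only eigenvalue with a positive eigenfunction. There is no
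larger real eigenvalue.

The instability enters through the following lemma, proved in Appendix 2.

\begin{lemma}
Let $\lambda_k(m)>0$. Suppose that each solution of the sequence in Lemma 3 admits a function
$\chi>0$ with $\cL\chi\le0$ in $0<\theta<\pi/k$. Then the limit is not radial.
\end{lemma}

In particular,
\begin{equation}
\lambda_k(m)>0\quad\Longrightarrow\quad\mu_\eta>k^2\ \text{ for all small }\eta. \label{mu}
\end{equation}
For if $\mu_\eta\le k^2$ along a sequence $\eta\to0$, the principal eigenfunction times
$\sin k\theta$ is such a $\chi$ for the radial solutions $Y_\eta$.

\section{Non-circular collapse}

\begin{lemma}
If $K\ge3$ and $\mu_\eta>K^2$, there is an admissible solution with $k=K$, $\min w=\eta$ and
$W_\theta<0$ for $0<\theta<\pi/K$.
\end{lemma}

\begin{proof}
We continue in the amplitude of the angular dependence, with $\delta$, the period $T$ and the
wave number $k$ as unknowns. Constants may depend on $n$ and $\eta$.

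\emph{Formulation.} Put $s=T\sigma$ and $\theta=\varphi/k$, so that functions live on a fixed
torus. They are even in $\varphi$. Write (\ref{W}) as $\Delta W=N[W]$, where
$\Delta=T^{-2}\partial_\sigma^2+k^2\partial_\varphi^2$ and $N$ is of first order. Let $P$ be the
mean over $\varphi$. We seek $W=Y(\sigma)+a\Psi$, with $a\ge0$ and $P\Psi=0$, such that
\begin{gather*}
\Delta Y=PN[W],\qquad \Delta\Psi=(I-P)\int_0^1N'[Y+\tau a\Psi]\,\Psi\,d\tau,\\
W(0,0)=\eta,\qquad W_\sigma(0,0)=0,\qquad \|\Psi\|_{L^2}^2=1 .
\end{gather*}
These equations imply (\ref{W}). At $a=0$ they say that $Y$ solves (\ref{ode}) and $\cL\Psi=0$.
Hence for every $a\ge0$ the function $\chi=-\Psi_\varphi$ solves $\cL\chi=0$.

Applying $(\Delta-1)^{-1}$ turns the system into a fixed point problem for
$(Y,\Psi,\delta,T,k)\in C^2\times C^2\times\mathbf R^3$. By Schauder estimates the map is
continuous and locally compact. We consider it on the relatively open set $\mathcal O$ of
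parameters $a\geq0$ and unknowns where
\begin{itemize}
\item $W>0$, $T>0$, $k>K$ and $|\delta-1|<n^{3/4}$;
\item $\chi/\sin\varphi>0$ and $p+W_\theta\cot\theta>0$ for $0\le\varphi\le\pi$, both extended
continuously to the ends;
\item $w$ has exactly two critical points, both nondegenerate.
\end{itemize}
Solutions in $\mathcal O$ are admissible. Indeed, $s=0$ is a critical point with
$w=\eta<1/(4m)$, so it is the minimum by (\ref{w}).

\emph{The solution at $a=0$.} By Lemma 4, $Y=Y_\eta$, and $\delta$ and $T$ are determined. The
coefficient of $\cos\varphi$ in $\Psi$ is a positive multiple of
$\int_0^\pi\chi\sin\varphi\,d\varphi>0$. So it is the principal eigenfunction, and $k^2=\mu_\eta$.
The higher coefficients vanish because $j^2\mu_\eta$ is not an eigenvalue for $j\ge2$. Thus there
is exactly one solution at $a=0$, and it lies in $\mathcal O$.

It is nondegenerate. Let $(\dot Y,\dot\Psi,\dot\delta,\dot T,\dot k)$ solve the linearized system,
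and put $z=\dot Y-(\dot T/T)sY_\eta'$. Then $\cL z=\dot\delta Y_\eta'$, $z(0)=z'(0)=z(T)=0$ and
$z'(T)=-\dot TY_\eta''(T)$. Integrating (\ref{wr}) over a period gives $\dot\delta=0$. Hence
$z\equiv0$, $\dot T=0$ and $\dot Y=0$. What remains is
$\cL\dot\Psi=-2k\dot k\,nY_\eta\Psi_{\varphi\varphi}$. Testing with the adjoint eigenfunction gives
$\dot k=0$, and the normalization then gives $\dot\Psi=0$. The Leray--Schauder index is therefore
$\pm1$.

\emph{Bounds.} For solutions in $\mathcal O$, Lemma 1 bounds $W$, $1/W$ and $\nabla W$, and hence
$a=\|W-Y\|_{L^2}$. Lemma 2(ii) bounds $T$ from above. It is bounded from below because $w$ rises
from $\eta\le\frac18$ to at least $\frac16$ with bounded slope. By (\ref{W}), $\Delta W$ is bounded,
so $\cL/(nW)$ has bounded coefficients in $(s,\theta)$. For large $k$ the function
$b=\cos(k\theta/2-\pi/4)$ thus satisfies $b>0$ and $\cL b<0$ on $[0,\pi/k]$. This is impossible at
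the positive interior maximum of $\chi/b$, so $k$ is bounded. Finally $\Psi$ is normalized and
solves a linear elliptic equation with bounded coefficients. Elliptic estimates now show that every
sequence of solutions in $\mathcal O$ has a convergent subsequence.

\emph{The limit stays in $\mathcal O$ unless $k=K$.} The limit is admissible, so Lemma 2 gives the
strict conditions on $\delta$ and $w$. The function $\chi$ is nonnegative and not identically zero.
The function $V_{y_2}\ge0$ solves the $y_2$-derivative of (\ref{V}) in the sector, and equals
$rp\sin(\pi/k)>0$ on its upper side. The strong maximum principle and Hopf's lemma give the two
remaining strict inequalities.

\emph{Conclusion.} If no such limit had $k=K$, the set of solutions in $\mathcal O$ would be
compact. The total index would then be independent of $a$. But it is $\pm1$ at $a=0$ and $0$ for
large $a$. So some limit has $k=K$. It has $a>0$, since $k^2=\mu_\eta>K^2$ at $a=0$.
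\end{proof}

\begin{proof}[Proof of Theorem 1]
By (\ref{mu}) and Lemma 6, for all small $\eta$ there is an admissible solution with the given $k$
for which $\chi=-W_\theta$ is positive in the sector. Lemma 3 yields a focusing solution $V$, and
Lemma 5 shows that it is not radial. The part of the open sector where $V>0$ is connected, so the
strong maximum principle gives (a). Statement (b) follows from Lemma 3 and Appendix 1, and (c) from
Lemma 2. The last assertion holds because $m_k\to1$.
\end{proof}

Since $|V_\theta|\le\sqrt3\,rV_r$, the pressure is locally monotone in an open cone of directions.
A recent theorem of Liu, Wang and Zhou \cite[Theorem 1.1]{LWZ} says that under this condition the
interface is smooth at points outside the initial support. So the corners of our holes are indeed
rounded. We do not use this fact.

\section{Collapse with many sides}

We first describe the solutions of (\ref{log}). Its potential is
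$G(U)=\frac14(U^2(2\log U-1)+1)$. The positive periodic orbits are
\[
(U')^2+U^2(\log U-\tfrac12)=-\mathcal E,\qquad 0<\mathcal E<\tfrac12 .
\]
Their periods tend to $2\pi$ at the center $U=1$, and to $\infty$ at the homoclinic orbit
$e^{1/2-\zeta^2/4}$, the Gausson of \cite{BM}. Chicone's criterion \cite{C} states that the period
increases with the energy if $G/(G')^2$ is convex. Here
\[
G/(G')^2=\int_0^1(1-\tau)U^{-2\tau}d\tau
\]
is strictly convex. So $U_\nu$ exists, is unique and depends continuously on $\nu$.

Let $L=2\pi/\sqrt\nu$. Since $\int_0^L(U')^2=\int_0^LU^2\log U$, integrating the energy relation gives
$\Lambda=2\mathcal EL/\int_0^LU^2$. Hence $0<\Lambda<1$, and clearly $\Lambda(4-)=1$. As $\nu\to0$,
$U_\nu$ tends to the Gausson. Its tails on $[0,L]$ are uniformly small because $U''\ge U$ where
$U\le1/e$. For the Gausson $\int(U')^2=\frac14\int U^2$, so $\Lambda(0+)=0$.

\begin{lemma}
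Take admissible solutions with $n\to0$ and $L\to L_*\in(0,\infty)$, with the maximum of $w$ at
$\xi=0$. Along a subsequence,
\[
h\to\tfrac12-\tfrac14\xi^2+\log U(\zeta)\ \text{ in }C^2_{\rm loc},\qquad
\frac{4(1-\delta)}n\to1-4\frac{\int(U')^2}{\int U^2},
\]
where $U$ is a positive, even, $2L_*$-periodic solution of (\ref{log}), nonincreasing on $[0,L_*]$.
\end{lemma}

\begin{proof}
As in Lemma 2, a subsequence converges to a solution $h$ of (\ref{lim}). It is $2L_*$-periodic in
$\zeta$, and $e^h$ is integrable over a period strip by Lemma 2(ii) and (A1). Differentiating
(\ref{lim}), we find that $q=h_\xi+\xi/2$ satisfies
\[
\operatorname{div}(e^{2h}\nabla q)=0 .
\]
We use the Liouville argument of \cite{BCN}. Let $\phi(\xi)$ be a cutoff that passes from $1$ to $0$
on $B\le|\xi|\le2B$. By Lemma 1,
\[
\iint e^{2h}|\nabla q|^2\phi^2\le4\iint e^{2h}q^2(\phi')^2
\le\frac C{B^2}\iint_{|\xi|\ge B}e^{2h}(2-h+B^2),
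\]
which tends to $0$ as $B\to\infty$. So $q\equiv q(0,0)=0$. This gives the form of $h$, and
(\ref{lim}) reduces to (\ref{log}).

By Lemma 2(ii), the intervals $\{h(\xi,0)>-M\}$ have bounded length for each $M$. By (\ref{tail}) and
(\ref{dom}) we may therefore pass to the limit in (\ref{delta}). The limiting weight is a multiple of
$\xi^2e^{-\xi^2/2}U^2$, under which $\xi^2$ has mean $3$. Thus
\[
\frac{\delta-1}n\to\frac12-\frac34+\frac{\int U^2\log U}{\int U^2}
=-\frac14+\frac{\int(U')^2}{\int U^2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 2]
Lemma 7 also holds for the limits obtained in Lemma 3. To see this, choose for each term of the
sequence an $\eta$ so small that $h$ changes by $o(1)$ in $C^2_{\rm loc}$ and $\delta$ by $o(n)$. For
the Graveleau solutions $U\equiv1$, which gives $1-\beta\sim n/4$.

Suppose that $U\equiv1$, and that along the sequence there are functions $\chi>0$ with $\cL\chi\le0$
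in the part of a strip $0<\zeta<L'$ where $W>0$. We claim that $L'\le\pi$. By (\ref{h}), the
coefficients of $\ep^2\cL/(nW)$ in the variables $(\xi,\zeta)$ converge to those of
$\Delta-\xi\partial_\xi+1$. Inequality (\ref{pic}) of Appendix 2 passes to the limit, and gives
\[
\iint e^{-\xi^2/2}\phi^2\le\iint e^{-\xi^2/2}|\nabla\phi|^2
\]
for test functions $\phi$ in the strip. Letting $\phi$ tend to $\sin(\pi\zeta/L')$ proves the claim.

Suppose now that $\lambda_k(m)\le0$ along a sequence with $n\to0$ and $nk^2\le\nu<4$. The leading
eigenfunction of the Graveleau solution is then such a $\chi$, with $L'=2\pi/\sqrt\nu>\pi$. This
contradiction proves the first assertion.

For the solutions of Theorem 1 with $nk^2\to\nu$, we have $L_*=2\pi/\sqrt\nu>\pi$. The function
$\chi=-W_\theta$ is available for every $L'<L_*$, so $U\not\equiv1$. As $U$ is monotone on $[0,L_*]$,
its minimal period is $2L_*$, and $U=U_\nu$. The limit does not depend on the subsequence, and the
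theorem follows.
\end{proof}

\section{Appendix 1}

Here we show that the interface in Theorem 1 is not a circle. Suppose that $R\equiv r_*$, and let
$d=r-r_*>0$ be small. We know that $0\le V_r\le\delta r$, so $V\le Cd$. We also know that $v_t\ge0$,
because $rV_r\ge\alpha V$.

First, $V\ge cd$. Let $|y|=r_*+d$. At time $-1-\tau$, with $\tau=Cd$, the disc $B_d(y)$ lies in the
hole. The function $|x-y|^2/(4m(\tau-1-t))$ solves (\ref{pme}), and is at least $d^2/(8m\tau)$ on
$\partial B_d(y)$ for $-1-\tau\le t\le-1$. If $V\le d^2/(8m\tau)$ on $B_d(y)$, comparison would give
$V(y)=0$. Hence $\max_{B_d(y)}V\ge cd$. Since $|V_\theta|\le\sqrt3\,rV_r$, this maximum is at most the
value of $V$ at radius $r_*+Cd$ on the ray through $y$. The claim follows.

Put $Q=V^{1/n}$ and $\gamma=2\delta+(2\delta-1)/n$. Equation (\ref{V}) is equivalent to
\begin{equation}
\tfrac nm\Delta Q^m=\operatorname{div}(Q\nabla V)=\operatorname{div}(\delta yQ)-\gamma Q. \label{Q}
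\end{equation}
Integrating over $|y|<r$ gives $\int Q(\delta r-V_r)\,d\theta\le Cd^{1+1/n}$. The integrand is
nonnegative and $Q\ge cd^{1/n}$, so $\int(\delta r-V_r)\,d\theta\le Cd$. Integrating in $r$, we get
\[
\int\Big(\frac\delta2(r^2-r_*^2)-V\Big)d\theta\le Cd^2 .
\]
This integrand is nonnegative and nondecreasing on $[0,\pi/k]$. Therefore $V\ge\delta r_*d-Cd^2$ for
$0\le\theta\le\pi/(2k)$.

With integrals over this half sector, define
\[
Z=\int Q\cos2k\theta\,d\theta,\qquad \Pi=\frac nm\int Q^m\cos2k\theta\,d\theta .
\]
Integration by parts and $Q_\theta<0$ give $Z>0$ and $\Pi\ge n(\delta r_*d-Cd^2)Z$. They also give
$\frac nm\int(Q^m)_{\theta\theta}\cos2k\theta\,d\theta\ge-4k^2\Pi$. So (\ref{Q}) implies
$(r\Pi'-\delta r^2Z)'\le4k^2\Pi/r$. Both $\Pi'$ and $Z$ vanish at $r_*$, and hence
\[
\Pi'\le\Big(\frac1{nd}+C\Big)\Pi+C\int_{r_*}^r\Pi .
\]
The function $\Gamma=d^{-1/n}\Pi$ thus satisfies $\Gamma'(r)\le C\sup_{(r_*,r]}\Gamma$. Also
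$\Gamma\to0$ at $r_*$, since $\Pi\le Cd^{1+1/n}$. By Gronwall's lemma $\Pi\equiv0$ near $r_*$, which
contradicts $Z>0$.

\section{Appendix 2}

Here we recall the linear stability problem and prove Lemma 5. Let $W(s)$ be the Graveleau profile,
with interface at $s_*$. Then $W'\to\beta$ as $s\downarrow s_*$, and $W$ decays like $e^{-s/\beta}$ at
infinity. In the time variable $-\log(-t)$, perturbations of $W$ evolve by $\cL$.

By \cite{AA01} (see also \cite[Appendix 2]{BAA}), the leading eigenvalue
$\lambda_k=\lambda_{k0}$ has an eigenfunction, written there as a displacement of the level curves,
which has no zeros, is regular at the interface and grows algebraically in $r$. Multiplying it by
$V_r/r^2$, we obtain a function $z(s)>0$, bounded near $s_*$ and of at most exponential growth, with
\[
\cL(z\sin k\theta)=\lambda_k\,z\sin k\theta .
\]

We use a classical inequality of Picone type (compare \cite{H}). If $\chi>0$ and
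$\Delta\chi+\mathbf b\cdot\nabla\chi+c\chi\le0$ in an open set, then every test function $\phi$ there
satisfies
\begin{equation}
\iint c\,\phi^2\le\iint|\nabla\phi-\tfrac12\phi\,\mathbf b|^2. \label{pic}
\end{equation}
To prove it, multiply by $\phi^2/\chi$, integrate by parts and complete the square in
$\phi\nabla\log\chi$. Since $\chi$ does not appear in (\ref{pic}), the inequality is preserved under
locally uniform convergence of the coefficients. If $\mathbf b=\nabla\log\omega$, replacing $\phi$ by
$\sqrt\omega\,\phi$ turns it into $\iint\omega c\phi^2\le\iint\omega|\nabla\phi|^2$.

\begin{proof}[Proof of Lemma 5]
If the limit is radial, it is a Graveleau solution \cite{AG}. Then (\ref{pic}) holds for its operator
$\cL/(nW)$ on $(s_*,\infty)\times(0,\pi/k)$, with $\omega$ given by (\ref{omega}). By density we may
take $\phi=f(s)z(s)\sin k\theta$ in the weighted form, where $f$ has compact support in
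$(s_*,\infty)$. The eigenvalue equation gives
\[
\lambda_k\int\frac{\omega z^2f^2}{nW}\,ds\le\int\omega z^2(f')^2\,ds .
\]
By (\ref{omega}), $\omega=(s-s_*)^{1/n+o(1)}$ at the interface, where $1/n\ge2$, and $\omega$ decays
faster than any exponential at infinity. So we can choose cutoffs $f\uparrow1$ for which the right side
tends to $0$. This gives $\lambda_k\le0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AT} C. J. Amick and J. F. Toland, On periodic water-waves and their convergence to solitary
waves in the long-wave limit, Phil. Trans. Roy. Soc. London A 303 (1981), 633--669.
\bibitem{AA95} S. B. Angenent and D. G. Aronson, The focusing problem for the radially symmetric porous
medium equation, Comm. PDE 20 (1995), 1217--1240.
\bibitem{AA01} S. B. Angenent and D. G. Aronson, Non-axial self-similar hole filling for the porous medium
equation, J. Amer. Math. Soc. 14 (2001), 737--782.
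\bibitem{AABL} S. B. Angenent, D. G. Aronson, S. I. Betel\'u and J. S. Lowengrub, Focusing of an elongated
hole in porous medium flow, Physica D 151 (2001), 228--252.
\bibitem{AB} D. G. Aronson and Ph. B\'enilan, R\'egularit\'e des solutions de l'\'equation des milieux
poreux dans $\mathbf R^N$, C. R. Acad. Sci. Paris A-B 288 (1979), A103--A105.
\bibitem{ABH} D. G. Aronson, J. B. van den Berg and J. Hulshof, Parametric dependence of exponents and
eigenvalues in focusing porous media flows, European J. Appl. Math. 14 (2003), 485--512.
\bibitem{AG} D. G. Aronson and J. Graveleau, A selfsimilar solution to the focusing problem for the porous
medium equation, European J. Appl. Math. 4 (1993), 65--81.
\bibitem{BCN} H. Berestycki, L. Caffarelli and L. Nirenberg, Further qualitative properties for elliptic
equations in unbounded domains, Ann. Scuola Norm. Sup. Pisa 25 (1997), 69--94.
\bibitem{BAA} S. I. Betel\'u, D. G. Aronson and S. B. Angenent, Renormalization study of two-dimensional
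convergent solutions of the porous medium equation, Physica D 138 (2000), 344--359;
arXiv:patt-sol/9908006.
\bibitem{BM} I. Bia{\l}ynicki-Birula and J. Mycielski, Nonlinear wave mechanics, Ann. Physics 100 (1976),
62--93.
\bibitem{C} C. Chicone, The monotonicity of the period function for planar Hamiltonian vector fields,
J. Differential Equations 69 (1987), 310--321.
\bibitem{Duff} G. F. D. Duff, Limit-cycles and rotated vector fields, Ann. of Math. 57 (1953), 15--31.
\bibitem{H} C. J. Holland, A minimum principle for the principal eigenvalue for second-order linear
elliptic equations with natural boundary conditions, Comm. Pure Appl. Math. 31 (1978), 509--519.
\bibitem{LWZ} J. Liu, J. Wang and M. Zhou, Free boundary regularity for the porous medium equation,
arXiv:2610.25740 (2026).
\bibitem{McC} S. W. McCue, W. Jin, T. J. Moroney, K.-Y. Lo, S.-E. Chou and M. J. Simpson, Hole-closing
model reveals exponents for nonlinear degenerate diffusivity functions in cell biology, Physica D 398
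(2019), 130--140.
\bibitem{R} P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, J. Funct. Anal. 7
(1971), 487--513.
\bibitem{V} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University
Press, 2007.
\end{thebibliography}

\end{document}
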